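# Exact Kibble–Zurek laws and a doubled defect exponent at the superfluid–supersolid transition of an elongated dipolar gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the onset of crystal order in an elongated dipolar condensate ramped through roton softening in a time $\tau_Q$. The results are proved for the nonlinear reduced extended Gross–Pitaevskii equation with truncated Wigner noise, in the limit of slow ramps and weak noise. The freeze-out time and the correlation length scale as $\tau_Q^{1/3}$, with explicit prefactors, and the density correlations have a Gaussian envelope. Crystal defects, defined as large jumps of the crystal phase between neighbouring cells, do not obey the Kibble–Zurek estimate. Their density scales as $\tau_Q^{-2/3}$, with twice the expected exponent. Their number is Poisson distributed when the jump threshold is at least $\pi/2$, while for smaller thresholds a finite fraction occur in adjacent pairs. None of these laws depends on the order of the equilibrium transition, so they cannot identify its universality class.

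## I. Introduction

A dipolar condensate in a tube becomes a supersolid when its scattering length is lowered far enough [1]. The transition is continuous at intermediate densities and discontinuous at low and high ones [2].

The Kibble–Zurek mechanism (KZM) [3] predicts that a ramp of duration $\tau_Q$ through a continuous transition produces order after a delay $\hat t$ and on a length $\hat\xi$, with

$$
\hat t\propto\tau_Q^{\zeta_{\rm KZ}},\qquad \hat\xi\propto\tau_Q^{\nu_{\rm KZ}},\qquad
\zeta_{\rm KZ}=\frac{z\nu}{1+z\nu},\qquad \nu_{\rm KZ}=\frac{\nu}{1+z\nu}.
\tag{1}
$$

In one dimension it also predicts a defect density proportional to $1/\hat\xi$.

Kirkby, Salman, Gasenzer and Chomaz [4] simulated such ramps. They fitted $\zeta_{\rm KZ}=0.352(3)$ and $\nu_{\rm KZ}=0.335(3)$, giving $\nu=0.57(1)$ and $z=1.05(2)$, close to the values suggested by the Bogoliubov spectrum. They observed a Gaussian correlation envelope. They also found that crystal phase jumps above $\pi/2$ are nearly Poissonian, and read their exponent $0.37(2)$ as another measurement of $\nu_{\rm KZ}$. Wong [5] later found $\zeta_{\rm KZ}\approx0.36$ in three-dimensional simulations, at both a continuous and a discontinuous transition.

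Several ingredients of an analytic theory are known. Linear ramps of free fields are solved by Airy functions [6]. Weak noise delays the onset of order logarithmically [7], and topological defects can be counted as zeros of a Gaussian field [8]. Phase jumps of Gaussian signals are a classical subject in radio engineering [9]. Rigorous error bounds exist for slow passage through the dissipative Swift–Hohenberg instability [10]. We know of no such control for the conservative supersolid problem, where the roton couples quadratically to a gapless phonon.

In this paper we supply that control and use it to derive the scaling laws, including the statistics of rare phase jumps in the nonlinear field. Section II defines the model and the limit. Sections III A–C treat the freeze-out time, correlation length and defects, and Sec. III D discusses the exponents. The appendices contain the longer proofs.

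## II. Model

### A. Equations of motion

We set $\hbar$ and the atomic mass to one. On a ring of length $L$, the reduced extended Gross–Pitaevskii equation (eGPE) [2,4] is

$$
i\partial_t\psi=\Big[-\tfrac12\partial_x^2+g|\psi|^2+\gamma|\psi|^3+U*|\psi|^2\Big]\psi .
\tag{2}
$$

Here $g$ and $\gamma$ are the contact and Lee–Huang–Yang coefficients at fixed transverse widths, and $U$ is the quasi-one-dimensional dipolar kernel.

Write $\psi=\sqrt{\bar n}\,e^{r/2+i\theta}$ and $v=\theta_x$, so that the density is $n=\bar ne^r$. Let $V$ be the Fourier multiplier $\bar n[g+\tilde U(k)]$, and let $\Gamma=\bar n^{3/2}\gamma$. Then Eq. (2) becomes

$$
r_t=-v_x-vr_x,\qquad v_t=-\partial_x(Dr+F),
\tag{3}
$$

where $D=k^2/4+V+3\Gamma/2$ and

$$
F=\tfrac12v^2-\tfrac18r_x^2+V(e^r-1-r)+\Gamma\big(e^{3r/2}-1-\tfrac32r\big).
$$

The Bogoliubov frequency is given by $\omega_k^2=k^2D$.

### B. Uniform state and roton softening

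The ramp changes only $g$ and $\gamma$. Measuring time from the softening of the roton, we therefore have

$$
D(k,t)=D_0(k)-w(t/\tau_Q),\qquad w(0)=0 .
$$

We make three assumptions.

1. $\tilde U$ is even and bounded, has a bounded derivative, and is smooth for $k\ne0$.
2. $g$ and $\gamma$ are $C^2$ functions of $t/\tau_Q$, and $w'>0$.
3. $D_0>0$ except at $\pm k_c\neq0$, where $D_0=0$ and $D_0''>0$.

The first two hold for the kernel and ramp of Ref. [4]. The third says that the roton is the first mode to become unstable.

Define the cell size $d$, the roton velocity $c$ and the time $t_0$ by

$$
d=\frac{2\pi}{k_c},\qquad c^2=\tfrac12k_c^2D_0''(k_c),\qquad t_0=\Big[\frac{\tau_Q}{k_c^2w'(0)}\Big]^{1/3}.
\tag{4}
$$

Near the roton, $\omega_k^2\simeq c^2(k-k_c)^2-t/t_0^3$. We write $\delta=1/t_0$ and $s=t/t_0$, and take $L$ to be a multiple of $d$.

### C. Ramp into the supersolid phase

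The ramp starts at $t_i<0$, with $t_i/\tau_Q$ fixed. Noise is placed in the Bogoliubov modes $0<|k|\le K$, where $K>k_c$ is fixed. The linearized solution has Fourier coefficients

$$
r_k^{\rm lin}=\frac{\varepsilon|k|}{\sqrt{2L}}\big[u_k(t)\beta_k+u_k^*(t)\beta_{-k}^*\big],\qquad v_k^{\rm lin}=\frac ik\,\partial_tr_k^{\rm lin}.
\tag{5}
$$

Here $\ddot u_k+\omega_k^2u_k=0$, with $u_k=\omega_k^{-1/2}$ and $\dot u_k=-i\omega_k^{1/2}$ at $t_i$.

The $\beta_k$ are independent circular Gaussians with $\langle|\beta_k|^2\rangle=N_k+\frac12$. We assume that $N_k$ is even and continuous at $k_c$, and that $\omega_k(t_i)N_k$ is bounded. This covers vacuum and thermal noise. The values of Eq. (5) at $t_i$ are the initial data for the nonlinear Eq. (3).

The Wigner prescription is $\varepsilon^2=1/\bar n$. We vary $\varepsilon$ with $V$ and $\Gamma$ held fixed.

As in Ref. [4], onset is detected through Leggett's fraction [11], $f^s=(\overline{n}\;\overline{1/n})^{-1}$, where the overline is a spatial average. The freeze-out time $\hat t$ is the first time at which $1-\langle f^s\rangle$ reaches a threshold $h$.

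Fix $0<\mu<1$ and any large $B$. We let $\delta\to0$ with

$$
\delta^B\le\varepsilon\le\delta^9,\qquad \varepsilon^2\delta^{-5}\le h\le\delta^{2+\mu},\qquad \delta^{-1-\mu}\le L\le\delta^{-B}.
\tag{6}
$$

All limits are uniform in this range. The notation $a\lesssim b$ means $|a|\le C\ln^C(1/\delta)\,b$. Throughout, we discard a set of noise realizations whose probability is smaller than any power of $\delta$.

## III. Scaling Properties

For $s\ge1$ define

$$
\sigma^2(s)=\frac{\varepsilon^2k_c^2(2N_{k_c}+1)}{\sqrt{8\pi}\,c}\;s^{-3/4}e^{\frac43s^{3/2}},\qquad X(s)=\sqrt8\,c\,t_0\,s^{1/4}.
\tag{7}
$$

Let $T$ be the time at which $\sigma^2=2h$. The *growth window* consists of the times $t_0\le t\le T$ with $\sigma\ge\varepsilon\delta^{-2}$. In this window $s^{3/2}$ is of order $\ln(1/\delta)$.

Let $\mathcal K$ be the band $|k-k_c|\le\delta\ln(1/\delta)$, and set

$$
A(x)=\frac{\sqrt2}{\sigma}\sum_{k\in\mathcal K}r_k^{\rm lin}e^{i(k-k_c)x},\qquad \chi=\delta^{\mu/2}.
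$$

The envelope $A$ is a stationary circular Gaussian field. All our results rest on the following statement, proved in Appendices A and B.

**Proposition.** *The solution of Eq. (3) exists up to time $T$. Before the growth window, $|r|\lesssim\varepsilon\delta^{-2}$. Within it,*

$$
\frac n{\bar n}=1+\sqrt2\,\sigma\,{\rm Re}\big[Ae^{ik_cx}\big]+\sigma\varrho,\qquad
|\varrho|\lesssim\chi,\qquad |\varrho(x+d)-\varrho(x)|\lesssim\chi\delta ,
\tag{8}
$$

*and*

$$
\langle A(x+y)A^*(x)\rangle=e^{-y^2/X^2}+o(1).
\tag{9}
$$

*Equation (9) holds uniformly for $|y|\le L/2$, together with any fixed number of derivatives in $y/X$.*

### A. Freeze-out time

**Theorem 1.** *In the growth window, $1-\langle f^s\rangle=\sigma^2[1+o(1)]$. The freeze-out time is*

$$
\hat t=t_0\big[\hat s+o(\hat s^{-1/2})\big],\qquad
\hat s=\Big[-\tfrac38W_{-1}\Big(-\frac{8}{3H^2}\Big)\Big]^{2/3},\qquad
H=\frac{\sqrt{8\pi}\,c\,h}{\varepsilon^2k_c^2(2N_{k_c}+1)},
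\tag{10}
$$

*where $W_{-1}$ is the lower branch of the Lambert function.*

*Proof.* Up to cubic terms, $1-f^s$ is the spatial variance of $n/\bar n$. By Eq. (8) it equals $\sigma^2[\,\overline{|A|^2}+o(1)]$, and Eq. (9) gives the first claim. Before the window, $1-f^s\lesssim\varepsilon^2\delta^{-4}\le\delta h$, so the threshold is not reached there. Hence $\sigma^2(\hat t/t_0)=h[1+o(1)]$. The number $\hat s$ solves $\sigma^2(\hat s)=h$, and $\partial_s\ln\sigma^2\sim2\sqrt s$ gives the stated error. ∎

The ramp time does not appear in $\hat s$. At fixed noise and threshold, $\hat t\propto\tau_Q^{1/3}$ is therefore a pure power law, with no logarithm of $\tau_Q$. The height of the amplified peak in the structure factor grows as $t_0$ and its width shrinks as $1/t_0$, so its weight depends on $s$ alone.

The range of this law can span arbitrarily many decades. For example, $h=\varepsilon$ and $L\approx1/\varepsilon$ satisfy Eq. (6) for $\varepsilon^{-3/B}\le t_0^3\le\varepsilon^{-1/3}$.

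### B. Correlation length

Let $g^{(2)}(y)$ be the ensemble average of $\overline{n(x)n(x+y)}/\overline n^{\,2}$.

**Theorem 2.** *At freeze-out, uniformly in $|y|\le L/2$,*

$$
g^{(2)}(y)=1+h\Big[\cos(k_cy)\,e^{-y^2/\hat X^2}+o(1)\Big],\qquad \hat X=\sqrt8\,c\,t_0\,\hat s^{1/4}.
\tag{11}
$$

*Proof.* Insert Eq. (8). Terms containing $AA$ or $A^*A^*$ have no zero-wavenumber component and drop out of the spatial average. The remaining term is $\sigma^2{\rm Re}[e^{ik_cy}\langle A(x+y)A^*(x)\rangle]$. Now use Eq. (9) and Theorem 1. ∎

This derives the Gaussian form that was used as an empirical fit in Ref. [4]. It also gives a relation in which noise, temperature and threshold all cancel:

$$
\hat X^4=64\,c^4\,t_0^3\,\hat t\,[1+o(1)].
\tag{12}
$$

### C. Crystal phase and defect densities

Following Ref. [4], we take the crystal phase from the Fourier transform of each cell. We use cells of the roton wavelength $d$, where that work uses the mean peak spacing. Thus

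$$
Z_j=\frac{\sqrt2}{\sigma d}\int_{jd}^{(j+1)d}\frac n{\bar n}\,e^{-ik_cx}\,dx,\qquad \Delta\phi_j=\arg\frac{Z_{j+1}}{Z_j}\in(-\pi,\pi].
\tag{13}
$$

For a fixed threshold $\Delta\in(0,\pi)$, site $j$ is a *defect* if $|\Delta\phi_j|>\Delta$.

**Theorem 3.** *The following hold at freeze-out.*

*(a) Typical jumps are of size $d/\hat X$. For fixed $b>0$,*

$$
P\big(|\Delta\phi_j|>b\,d/\hat X\big)\to1-\frac b{\sqrt{b^2+2}} .
$$

*(b) The mean defect density is*

$$
n_d=\frac{\pi-\Delta+\sin\Delta\cos\Delta}{\pi\sin^2\Delta}\;\frac d{\hat X^2}\,[1+o(1)].
\tag{14}
$$

*(c) Let $\Delta\ge\pi/2$, and take an arc of the ring whose mean defect number tends to a finite positive limit. The number of defects in the arc converges to a Poisson law.*

*(d) Let $\Delta<\pi/2$. The probability that a defect is followed by another at the next site tends to a positive limit.*

The proof is in Appendix C. At $\Delta=\pi/2$, Eq. (14) reads

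$$
n_d\simeq\frac d{2\hat X^2}=\frac{d}{16\,c^2t_0^2\sqrt{\hat s}}\;\propto\;\tau_Q^{-2/3}.
\tag{15}
$$

The doubling of the exponent has a geometric origin. The envelope $A(x)$ traces a curve in the complex plane, and the $Z_j$ are points on it spaced by about $d/\hat X$. A large jump requires the curve to pass within one spacing of the origin. The curve comes near the origin about once per correlation length, but only a fraction $d/\hat X$ of these passages are close enough. The usual KZM count omits this second factor.

The value $\pi/2$ is also geometric. A straight path subtends a total angle of at most $\pi$. One passage can therefore produce two jumps above $\Delta$ only if $\Delta<\pi/2$.

The following estimate, which is not part of the theorem, suggests why Ref. [4] found $0.37(2)$. Two circular Gaussians with real correlation $\rho$ differ in phase by more than $\pi/2$ with probability $(1-\rho)/2$ [9]. Setting $\rho=e^{-Y}$ with $Y=d^2/\hat X^2$ gives a local defect exponent

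$$
\frac23\,\frac{Y}{e^Y-1}.
$$

This rises from $0$ for fast ramps to $2/3$ for slow ones, and equals $0.37$ at $\hat X\approx d$. The faster ramps of Ref. [4] do have correlation lengths comparable to $d$. The fitted value is thus plausibly a crossover exponent.

### D. Scaling exponents

Theorems 1 and 2 give $\zeta_{\rm KZ}=\nu_{\rm KZ}=1/3$. Through Eq. (1), this corresponds to

$$
\nu=\tfrac12,\qquad z=1 .
$$

The defect exponent is $2\nu_{\rm KZ}$.

Our assumptions involve no property of the modulated ground state. The same laws hold where the transition is discontinuous, with time measured from roton softening. For the reduced model at weak noise, this proves the spinodal scaling observed by Wong [5]. It also shows that ramp exponents near $1/3$ neither establish that the transition is continuous nor exclude the (1+1)D XY class. They are properties of the instability of the uniform state.

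The upper limit on $h$ in Eq. (6) is essentially the largest that can be expected. Heuristically, the cubic term shifts $\omega^2$ by an amount of order $\sigma^2$. This competes with the squared growth rate $s\delta^2$ once $\sigma^2$ reaches $\delta^2$, up to logarithms. The theorems stop an arbitrarily small power of $\delta$ short of that point.

## IV. Conclusion

For the nonlinear reduced eGPE at weak noise, we have derived the freeze-out time, the density correlations and the defect statistics in closed form. The first two follow the KZM with exponent $1/3$. The density of large crystal phase jumps instead falls as $\tau_Q^{-2/3}$, and $\pi/2$ is the exact threshold above which the jumps become independent. Equations (12) and (15) can be tested without knowing the noise level.

The results are asymptotic. The condition $\varepsilon\le\delta^9$ is sufficient, and we have not optimized it. The simulations of Ref. [4] use $h=0.02$ and plane-wave noise, and they lie outside the range (6). We therefore do not claim to have computed their small deviations from $1/3$. The dynamics after saturation and the equilibrium universality class remain open.

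## Appendix A: Linear evolution

Define

$$
\Lambda(t)=\tfrac23\max(s,0)^{3/2},\qquad W=\max(|w|,\delta^2),\qquad m(k,t)=\sqrt{D_0+W}.
$$

We use the variables $\mathbf Y=(mr,v)$ and write $\langle k\rangle=1+|k|$. Let $\mathcal U_k(t,t')$ be the linear propagator for $\mathbf Y$, with $t_i\le t'\le t\le T$.

### 1. Propagator bounds

We claim that, for all $k$,

$$
|\mathcal U_k|\lesssim e^{\Lambda(t)-\Lambda(t')},\qquad
|\partial_k\mathcal U_k|\lesssim(t-t')\langle k\rangle e^{\Lambda(t)-\Lambda(t')}.
\tag{A1}
$$

For $E=|v_k|^2+m^2|r_k|^2$, the linearized equations give

$$
\dot E\le\Big[\frac{|k|(W+w)}m+\frac{\max(\dot W,0)}W\Big]E .
$$

There are three stages.

- For $w\le-\delta^2$, the bracket vanishes.
- For $|w|\le\delta^2$, it is $O(\delta)$ and acts for a time $O(1/\delta)$.
- For $w\ge\delta^2$, assumption 3 gives $\sup_kk^2w/(D_0+w)=k_c^2+O(w)$. The first term then integrates to at most $2[\Lambda(t)-\Lambda(t')]+o(1)$. The second contributes a factor at most $W(T)/\delta^2\lesssim1$.

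This proves the first bound.

The generator of $\mathcal U_k$ has nonzero entries $\dot m/m$, $-ikm$ and $-ikD/m$. We have $|\partial_km|\le C$, $|\dot W|\le C\delta^3$, $m\ge\delta$ and $D/m=m-(W+w)/m$. Hence the $k$-derivative of the generator is $O(\langle k\rangle)$. Duhamel's formula gives the second bound.

For $|k|\notin\mathcal K$, $D$ is comparable to $m^2$ up to time $T$. Moreover, $|v_k|^2+D|r_k|^2$ decreases, because $\dot D<0$. These modes are therefore not amplified, and

$$
\langle|\mathbf Y_k^{\rm lin}|^2\rangle\lesssim\varepsilon^2/L .
\tag{A2}
$$

By Eq. (A1), the same bound holds for all modes when $t\le0$.

### 2. Modes near the roton

For $k\in\mathcal K$, put $\kappa=ct_0(k-k_c)$. Taylor expansion gives

$$
t_0^2\omega_k^2=\kappa^2-s+\vartheta,\qquad |\vartheta|\lesssim\delta(1+|s|)+\delta^2s^2 .
$$

Let $S=\delta^{-1/4}$. For $t\le-St_0$ we have $\omega_k^2\ge C^{-1}|t|/\tau_Q$. The relative error of the WKB approximation is bounded by a constant times $\int\omega^{-1/2}|\partial_t^2\omega^{-1/2}|\,dt$ [12], which is $O(S^{-3/2})$.

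Thus at $s=-S$, the pair $(u_k,\dot u_k)$ matches $\sqrt{\pi t_0}\,({\rm Bi}+i{\rm Ai})(s-\kappa^2)$ and its derivative, up to a constant phase and a relative error $o(1)$.

Write $\mathcal M^2={\rm Ai}^2+{\rm Bi}^2$. The Airy Green function satisfies

$$
|{\rm Ai}(a){\rm Bi}(a')-{\rm Ai}(a'){\rm Bi}(a)|\le C\,\mathcal M(a)/\mathcal M(a')\qquad(a\ge a').
$$

Also $\int_{-S}^{T/t_0}|\vartheta|\,ds\lesssim\delta^{1/2}$. Gronwall's inequality for $u_k/\mathcal M$ then yields

$$
|u_k|^2=\pi t_0\,\mathcal M^2(s-\kappa^2)\,[1+o(1)],\qquad -S\le s\le T/t_0 .
\tag{A3}
$$

For $t\ge0$ this gives $|u_k|^2\lesssim t_0e^{2\Lambda}$. Using $|\ddot u_k|\lesssim\delta^2|u_k|$ on $[t-t_0,t]$, we also get $|\dot u_k|^2\lesssim\delta e^{2\Lambda}$. Hence

$$
\langle|\mathbf Y_k^{\rm lin}|^2\rangle\lesssim\delta\,e^{2\Lambda}\varepsilon^2/L\qquad(k\in\mathcal K,\ t\ge0).
\tag{A4}
$$

### 3. Covariance of the envelope

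We use the representation [12]

$$
\mathcal M^2(a)=\pi^{-3/2}\int_0^\infty p^{-1/2}e^{ap-p^3/12}\,dp .
$$

For $a=s\to\infty$ the integrand concentrates at $p=2\sqrt s$. Therefore

$$
\mathcal M^2(s)\sim\frac{e^{\frac43s^{3/2}}}{\pi\sqrt s},\qquad \frac{\mathcal M^2(s-\kappa^2)}{\mathcal M^2(s)}\to e^{-2\sqrt s\,\kappa^2}
$$

at fixed $s^{1/4}\kappa$.

Splitting the integral at $p=\sqrt s$ bounds this ratio by $e^{-\sqrt s\kappa^2}$ plus a term that is a positive power of $\delta$. Since $|\kappa|\lesssim1$ on $\mathcal K$, the spectral weights converge in $\ell^1$, along with all their moments in $s^{1/4}\kappa$.

Because $L\gg X$, the sum over modes may be replaced by an integral. Equations (5) and (A3) give

$$
2\sum_{k\in\mathcal K}\langle|r_k^{\rm lin}|^2\rangle\sim\frac{\varepsilon^2k_c^2(2N_{k_c}+1)}{2c}\,\mathcal M^2(s)\int e^{-2\sqrt s\kappa^2}d\kappa\sim\sigma^2 .
$$

Finally, $2\sqrt s\,\kappa^2=(k-k_c)^2X^2/4$, so a Fourier transform gives Eq. (9).

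## Appendix B: Control of the nonlinear terms

The proof combines three standard tools: a norm built from frequency boxes, a shrinking radius of analyticity, and a quadratic normal form [13].

### 1. Norms

Let $P_j$ be a smooth partition of unity in $k$, with $P_j$ supported in $|k-j\delta|\le\delta$. Let $R(t)$ decrease linearly from $3$ to $2$ on $[t_i,0]$, and from $2$ to $1$ on $[0,T]$. For a positive weight $G(t)$, define

$$
\|f\|_G=\sum_j\sup_{t_i\le t\le T}\frac{e^{R(t)|j|\delta}\,\|P_jf(t)\|_\infty}{G(t)} .
$$

Frequencies add under multiplication, so $\|ff'\|_{GG'}\le C\|f\|_G\|f'\|_{G'}$.

A Fourier multiplier $M$ acts on box $j$ with norm at most

$$
C\sup_{|k-j\delta|\le2\delta}\big(|M|+\delta|\partial_kM|\big).
\tag{B1}
$$

This follows from $\|\check f\|_1\le C(\|f\|_2\|f'\|_2)^{1/2}$, applied to $M$ times a cutoff. Periodizing the kernel does not increase its $L^1$ norm, so the constants do not depend on $L$.

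We say that $f$ has *size* $G$ if $\|f\|_G\lesssim1$. From now on,

$$
G_0=\varepsilon\delta^{-1/2},\qquad G_1=\varepsilon\delta e^{\Lambda(t)},\qquad G=G_0+G_1 .
$$

By Eq. (6), $G\lesssim\chi\delta^2$.

Split $\mathbf Y^{\rm lin}$ into the part with $|k|\in\mathcal K$ and the rest, and define a seminorm on the noise:

$$
\|\beta\|_*=\|\mathbf Y^{\rm lin}_{\mathcal K}\|_G+\|\mathbf Y^{\rm lin}_{\rm rest}\|_{G_0}.
$$

Each box holds $O(\delta L)$ modes. The rest occupies $O(1/\delta)$ boxes, and $\mathcal K$ occupies $O(\ln(1/\delta))$ boxes. By Eqs. (A2) and (A4), the sum defining $\|\beta\|_*$ is $\lesssim1$ when each field is replaced by its standard deviation.

The space-time domain and the derivatives of these fields are bounded by powers of $1/\delta$. A Gaussian tail bound on a polynomially fine grid therefore gives $\|\beta\|_*\lesssim1$, outside a set of probability smaller than any power of $\delta$. The remainder of this appendix is deterministic and holds on any ball $\|\beta\|_*\le\ln^C(1/\delta)$.

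### 2. Removal of the largest quadratic term

Let $\Pi$ be a smooth multiplier that equals $1$ for $||k|-k_c|\le k_c/8$ and vanishes for $||k|-k_c|\ge k_c/4$. Put $r_c=\Pi r$ and $r_n=r-r_c$.

Suppose that $\mathbf Y$ has size $G$. By Eq. (B1), $r_c$ and $\partial_xr_c$ have size $G/\delta$, while $r_n$, $\partial_xr_n$ and $v$ have size $G$. Write $F=Q+\tilde F$, with

$$
Q=-\tfrac18(\partial_xr_c)^2+\tfrac12V(r_c^2)+\tfrac98\Gamma r_c^2 .
$$

The term $Q$ has size $G^2/\delta^2$. Every quadratic term in $\tilde F$ contains $v$ or $r_n$, and higher terms have size $G^3/\delta^3$. Hence $\tilde F$ has size $G^2/\delta$.

The spectrum of $Q$ lies within $k_c/2$ of $0$ or $\pm2k_c$. There $\Pi=0$, and $D$ is bounded below. Define

$$
\tilde r=r+D^{-1}Q,\qquad \tilde{\mathbf Y}=(m\tilde r,v).
$$

Since $r_c=\Pi\tilde r$, this map is explicitly invertible. Also $\tilde{\mathbf Y}-\mathbf Y$ has size $G^2/\delta^2$, which is smaller than $G$. Equation (3) becomes

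$$
\tilde r_t=-v_x+\big[\partial_t(D^{-1}Q)-vr_x\big],\qquad v_t=-\partial_x(D\tilde r+\tilde F).
\tag{B2}
$$

In the bracket we substitute $\partial_tr_c=-\Pi(v_x+vr_x)$. This is the $\Pi$-projection of the first equation in (B2), so the two systems are equivalent.

The quantity $\partial_tr_c$ has size $G$, and explicit time derivatives of coefficients are $O(\delta^3)$. The bracket therefore has size $G^2/\delta$. Thus $\tilde{\mathbf Y}$ obeys the linear equation with a forcing $\Phi$ such that $\langle k\rangle^{-1}\Phi$ has size $G^2/\delta$.

All nonlinear terms are convergent power series in a Banach algebra. The corresponding Lipschitz bounds therefore hold as well.

### 3. Contraction

Let $\varpi=R(t')-R(t)$ and $k=j\delta$. By Eqs. (A1) and (B1), box $j$ of $\int_{t_i}^t\mathcal U\Phi\,dt'$, with its exponential weight, is bounded by

$$
a_j\int_{t_i}^t\big[1+\delta(t-t')\langle k\rangle\big]\langle k\rangle\,e^{-\varpi|k|}\,e^{\Lambda(t)-\Lambda(t')}\,\frac{G(t')^2}\delta\,dt',\qquad \sum_ja_j\lesssim1 .
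$$

We change variables from $t'$ to $\varpi$. The factor $e^{-\varpi|k|}$ then absorbs the powers of $\langle k\rangle$.

- For $t'<0$, we have $t-t'\le|t_i|\varpi$ and $|dt'|=|t_i|\,d\varpi$. The first three factors integrate to $O(\delta t_i^2)=O(\delta^{-5})$. The contribution is $\lesssim\varepsilon^2\delta^{-7}e^{\Lambda(t)}$.
- For $t'>0$, we have $t-t'=T\varpi$ with $T\lesssim1/\delta$. The same factors integrate to $\lesssim1/\delta$. The contribution is $\lesssim\varepsilon^2\delta^{-3}e^{\Lambda(t)}+\varepsilon^2e^{2\Lambda(t)}$.

The initial difference $\tilde{\mathbf Y}-\mathbf Y$ is band limited and has size $\varepsilon^2\delta^{-3}$. After propagation it has size $\varepsilon^2\delta^{-5}e^\Lambda$.

Each of these terms, and also $G^2/\delta^2$, is bounded by

$$
G_1\Big[\varepsilon\delta^{-8}+\varepsilon e^{\Lambda(T)}/\delta\Big]\lesssim\chi G_1 ,
$$

where we used $\varepsilon\le\delta^9$ and $\varepsilon e^{\Lambda(T)}\lesssim\sqrt h$.

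The Duhamel map is therefore a contraction on the ball $\|\tilde{\mathbf Y}-\mathbf Y^{\rm lin}\|_G\le1$. Its fixed point gives a smooth, nowhere vanishing solution of Eq. (2), which is the unique $H^1$ solution. It satisfies

$$
\|\mathbf Y-\mathbf Y^{\rm lin}\|_{G_1}\lesssim\chi .
\tag{B3}
$$

The same estimates, applied to differences, show that $\mathbf Y-\mathbf Y^{\rm lin}$ is Lipschitz in $\beta$ from $\|\cdot\|_*$ to $\|\cdot\|_{G_1}$, with constant $\lesssim\chi$.

### 4. Proof of Eq. (8)

Before the growth window, $|r|\lesssim G/\delta\lesssim\varepsilon\delta^{-2}$.

Within the window, $G\lesssim\delta\sigma$, and

$$
\sigma\varrho=(r-r^{\rm lin})+r^{\rm lin}_{\rm rest}+(e^r-1-r).
$$

After multiplication by $m$, the three terms are bounded in $\sum_j\|P_j\cdot\|_\infty$ by $\chi\delta\sigma$, $\delta^{3/2}\sigma$ and $\sigma^2$, up to logarithms. For the last term, the exponential weight absorbs $m$. Each bound is $\lesssim\chi\delta\sigma$.

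By Eq. (B1), the multiplier $1/m$ has norm $O(1/\delta)$. The multiplier $(e^{ikd}-1)/m$ has norm $O(1)$, because its numerator vanishes at $\pm k_c$. These give the two bounds in Eq. (8).

The same argument shows that $\varrho$ is Lipschitz in $\beta$, in the supremum norm, with constant $\lesssim\chi$. ∎

## Appendix C: Defect counting statistics

Put $X=X(\hat t/t_0)=\hat X[1+o(1)]$, $x_j=jd$ and $\eta=d/X$. Then $\eta$ equals $\delta$ up to logarithms, and $|A'|\lesssim\delta$ and $|A''|\lesssim\delta^2$. Inserting Eq. (8) in Eq. (13) gives

$$
|Z_j-A(x_j)|\lesssim\chi,\qquad |Z_{j+1}-Z_j-dA'(x_j)|\lesssim\chi\eta .
\tag{C1}
$$

The difference $Z_j-A(x_j)$ is also Lipschitz in $\beta$ with constant $\lesssim\chi$.

By Eq. (C1), $\Delta\phi_j/\eta-{\rm Im}(XA'/A)\to0$ in probability. By Eq. (9), $A$ and $XA'$ become independent circular Gaussians of variances $1$ and $2$. Thus ${\rm Im}(XA'/A)$ tends to Student's law with two degrees of freedom, which proves (a).

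The other parts need more care. A defect requires $|Z_j|$ to be of order $\eta$, which is smaller than the error $\chi$ in Eq. (C1). We use the Lipschitz bound to show that this error does not change the probability density near the origin.

### 1. Density near the origin

Fix $l$ sites $j_1,\dots,j_l$ whose mutual distances exceed $X$, and let $\mathbf z=(A(x_{j_i}))_i\in\mathbb C^l$. Since $2\sum_{n\ge1}e^{-n^2}<1$, the covariance of $\mathbf z$ is diagonally dominant and hence bounded below. Let $f$ be the density of $\mathbf z$.

Gaussian regression gives $\beta=\beta^\circ+\Xi\mathbf z$, with $\beta^\circ$ independent of $\mathbf z$. By the Cauchy–Schwarz inequality, any linear functional evaluated at $\Xi\mathbf z$ is at most $C|\mathbf z|$ times the standard deviation of that functional. Hence $\|\Xi\mathbf z\|_*\lesssim|\mathbf z|$.

Outside a negligible set, we have $\|\beta^\circ\|_*\lesssim1$ and $|\mathbf z|\le\ln(1/\delta)$. Appendix B then applies to every $\mathbf z$ in this ball.

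At fixed $\beta^\circ$, the map $\mathbf z\mapsto\mathbf Z=(Z_{j_i})_i$ is the identity plus a term whose size and Lipschitz constant are $\lesssim\chi$. It is therefore injective, its image covers the unit ball, and its Jacobian is $1+o(1)$ almost everywhere. For a Borel set $\mathcal S$ within a distance $o(1)$ of the origin,

$$
P(\mathbf Z\in\mathcal S\mid\beta^\circ)=f(0)\,|\mathcal S|\,[1+o(1)].
\tag{C2}
$$

### 2. Probability of defects at given sites

Let $\Omega$ be the set of points from which the segment $[-1,0]$ subtends an angle larger than $\Delta$. It consists of two circular segments of radius $1/(2\sin\Delta)$, so

$$
|\Omega|=\frac{\pi-\Delta+\sin\Delta\cos\Delta}{2\sin^2\Delta}.
$$

Site $j$ is a defect exactly when $Z_j\in(Z_{j+1}-Z_j)\,\Omega$. This requires $|Z_j|\lesssim\delta$.

When $|\mathbf Z|\lesssim\delta$, we have $|\mathbf z|\lesssim\chi$. We may then replace $A$ in Eq. (C1) by the envelope $A^\circ$ built from $\beta^\circ$. The increment at $j_i$ equals $I_i=d\,A^{\circ\prime}(x_{j_i})$, up to an error $\lesssim\chi\eta$.

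The defect event at $j_i$ is thus sandwiched between the events that $Z_{j_i}$ lies in two sets determined by $\beta^\circ$. Both sets have area $|\Omega||I_i|^2+o(\eta^2)$. Equation (C2) gives

$$
P(j_1,\dots,j_l\text{ are defects})=f(0)\,|\Omega|^l\Big\langle\prod_i|I_i|^2\Big\rangle+o(\eta^{2l})=O(\eta^{2l}).
\tag{C3}
$$

Suppose that all mutual distances are much larger than $X$, or that $l=1$. By Eq. (9), $f(0)\to\pi^{-l}$, and the $I_i/\eta$ become independent with variance $2$. The probability (C3) is then $p^l[1+o(1)]$, where

$$
p=\frac2\pi|\Omega|\,\eta^2 .
$$

Taking $l=1$ and $n_d=p/d$ proves (b).

The same computation shows that $j$ and $j+1$ are both defects with probability $\frac2\pi|\Omega\cap(\Omega-1)|\,\eta^2+o(\eta^2)$. For $\Delta<\pi/2$, the set $\Omega$ has interior angle $2(\pi-\Delta)>\pi$ at each endpoint of the segment. The intersection then has positive area, which proves (d).

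### 3. Isolation of defects

Let $\Delta\ge\pi/2$. Call a defect *isolated* if no other defect lies within a distance $X$. We show that, for widely separated sites, requiring isolation changes Eq. (C3) only by $o(\eta^{2l})$.

By Eq. (9), the process $a(y)=A^\circ(x_{j_i}+Xy)$ converges in law in $C^2[-1,1]$. Its limit is the circular Gaussian process of covariance $e^{-y^2}$, conditioned to vanish at $y=0$.

In the limit, $a(y)/y$ is a smooth planar process with variance $(1-e^{-2y^2})/y^2>0$. A $C^1$ process from an interval to the plane with uniformly bounded one-point densities almost surely misses the origin (Bulinskaya's lemma [14]).

Given $\epsilon_1>0$, there is therefore a $c_1>0$ such that, with probability at least $1-\epsilon_1$,

$$
|a(y)|\ge c_1|y|,\qquad |a'(y)|+|a''(y)|\le1/c_1\qquad(|y|\le1).
$$

By the Cauchy–Schwarz inequality, the complementary event contributes $O(\sqrt{\epsilon_1}\,\eta^{2l})$ to Eq. (C3).

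On the good event, suppose that $j=j_i$ is a defect. Consider another site $j'$ at $y=(j'-j)\eta$, and choose a small $y_0$ depending only on $c_1$.

- If $y_0\le|y|\le1$, then $|Z_{j'}|\ge c_1y_0/2$, so $j'$ is not a defect.
- If $|y|\le y_0$, every increment between $j$ and $j'$ lies within $|I_i|/2$ of $I_i$. Hence $|Z_{j'}|\ge(|j'-j|/2-C)|I_i|$. This excludes a defect once $|j'-j|$ exceeds a constant.
- For the finitely many remaining sites, $Z_j$ must lie within $o(\eta)$ of both $I_i\Omega$ and $I_i[\Omega-(j'-j)]$. Since $\Delta\ge\pi/2$, $\Omega$ lies in the disc with diameter $[-1,0]$, and integer translates of this disc have disjoint interiors. The allowed area is $o(\eta^2)$.

Applying Eq. (C2) and letting $\epsilon_1\to0$ proves the claim.

### 4. Poisson limit

Take an arc of $J$ sites with $Jp\to\lambda\in(0,\infty)$. Its length is of order $X^2/d\gg X$. Let $\mathcal N$ count its defects and $\mathcal N^\circ$ its isolated defects.

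The $l$th factorial moment of $\mathcal N^\circ$ is a sum over ordered $l$-tuples of sites with mutual distances above $X$. All but a fraction $o(1)$ of these tuples are widely separated, and each of those contributes $p^l[1+o(1)]$. Each remaining tuple contributes $O(p^l)$ by Eq. (C3).

The factorial moments therefore tend to $\lambda^l$, so $\mathcal N^\circ$ converges to a Poisson law of mean $\lambda$. The case $l=1$ also gives $\langle\mathcal N-\mathcal N^\circ\rangle\to0$. Hence $\mathcal N$ has the same limit, which proves (c). ∎
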